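\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\ii}{\mathrm i}
\newcommand{\veps}{\varepsilon}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\happ}{h_{\rm app}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[A short construction of modulating pulses]{A short construction of traveling modulating pulses with small tails in periodic media}
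\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under non-resonance conditions and a uniform semigroup bound, Dohnal, Pelinovsky and Schneider constructed traveling modulating pulses for a cubic wave equation with periodic coefficients. The pulses have tails of size $\cO(\veps^{2N})$ on intervals of length $\cO(\veps^{-(2N+1)})$. We give a short proof of their theorem under the same hypotheses. A power series yields a localized approximate pulse, and one contraction argument corrects it to an exact solution. The key point is that the Green's function of the linear problem differs from that of the envelope equation by a bounded kernel. No normal forms or invariant manifolds are needed. Separately, we show that the semigroup hypothesis of the theorem is too strong to hold on the full phase space. The proof does not exploit this.
\end{abstract}

\maketitle

\section{Introduction}

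This paper concerns real solutions of the cubic wave equation
\begin{equation}\label{model}
\partial_t^2u-\partial_x^2u+\rho(x)u=\gamma r(x)u^3,\qquad x,t\in\RR .
\end{equation}
Here $\gamma\ne0$, and $\rho,r\in L^\infty(\RR)$ are even, $2\pi$-periodic and bounded below by a positive constant. We give a short proof of the main theorem of Dohnal, Pelinovsky and Schneider \cite{DPS} on traveling modulating pulses of \eqref{model}.

The carrier of such a pulse is a Bloch wave. Let $\TT=\RR/2\pi\ZZ$, let $\langle\phi,\psi\rangle=\int_\TT\bar\phi\psi\,dx$, and denote the eigenvalues of
\[
H(l)=-(\partial_x+\ii l)^2+\rho(x):\ H^2(\TT)\to L^2(\TT),\qquad l\in\RR,
\]
by $\omega_1^2(l)\le\omega_2^2(l)\le\dots$, with $\omega_n(l)>0$. Fix $n_0$ and $l_0$ such that $\omega_{n_0}^2(l_0)$ is simple, and let $f$ be an eigenfunction for it with $\langle f,f\rangle=1$. Put
\[
\omega_0=\omega_{n_0}(l_0),\quad c=\omega_{n_0}'(l_0),\quad a=\omega_0\,\omega_{n_0}''(l_0),\quad b=3\gamma\int_\TT r|f|^4dx .
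\]
The envelope moves with the group velocity $c$ and formally obeys a nonlinear Schr\"odinger (NLS) equation. For $ab>0$ and the frequency $\omega=\omega_0-\veps^2\sgn a$, its stationary form is
\begin{equation}\label{nls}
a(\gamma_2^2A-A'')=bA^3,\qquad \gamma_2=\sqrt{2\omega_0/|a|}.
\end{equation}
The soliton $A(X)=\gamma_1\sech(\gamma_2X)$, with $\gamma_1=2\sqrt{\omega_0/|b|}$, solves \eqref{nls} and gives the approximation
\[
\happ(\xi,z,x)=\veps A(\veps\xi)f(x)e^{\ii z}+\cc,\qquad \xi=x-ct,\quad z=l_0x-\omega t .
\]

\begin{remark}
The NLS approximation in periodic media was justified for times $\cO(\veps^{-2})$ in \cite{BSTU}. For constant coefficients, exact modulating pulses with small tails go back to Groves and Schneider \cite{GS01,GS05}.
\end{remark}

\begin{remark}
In periodic media, standing pulses with small tails were studied in \cite{LBCCS}. Moving ones were studied in \cite{PS} for the Gross--Pitaevskii equation, in \cite{DPS} for \eqref{model}, and in \cite{LPS} on metric graphs. These works rest on spatial dynamics and invariant manifolds.
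\end{remark}

The result to be proved reads as follows.

\begin{theo}\label{thm}
Let $N\ge1$ be an integer. Suppose that
\begin{gather}
\omega_n(l_0)\ne\omega_0\quad\text{for all }n\ne n_0,\label{simple}\\
c\ne\pm1,\qquad ab>0,\label{nondeg}\\
\omega_n^2(ml_0)\ne m^2\omega_0^2\quad\text{for all $n$ and }m=3,5,\dots,2N+1,\label{nonres}
\end{gather}
and that Assumption \ref{ass} below holds. Then there are $\veps_0,C>0$ with the following property. For $0<\veps<\veps_0$ and $\xi_0=\veps^{-(2N+1)}$ there are real functions
\[
v\in C^2([-\xi_0,\xi_0],H^2(\TT^2)),\qquad h\in C^2(\RR,H^2(\TT^2))
\]
such that $u(x,t)=v(x-ct,l_0x-\omega t,x)$ solves \eqref{model} for $|x-ct|\le\xi_0$, and
\begin{align}
|v-h|&\le C\veps^{2N+1}&&\text{on }[-\xi_0,\xi_0]\times\TT^2,\label{tail}\\
|h-\happ|&\le C\veps^2e^{-\gamma_2\veps|\xi|/2}&&\text{on }\RR\times\TT^2.\label{core}
\end{align}
In particular, $h\to0$ exponentially as $|\xi|\to\infty$.
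\end{theo}

\begin{remark}
We follow the arXiv version of \cite{DPS}. The space called $\mathcal X$ there is $H^2(\TT^2)$, and $ab>0$ is the condition $\sgn\omega_{n_0}''(l_0)=\sgn\gamma_{n_0}(l_0)$, where $\gamma_{n_0}(l_0)=b/\omega_0$. The bound \eqref{tail} is stated there with $\veps^{2N}$. The value of $\gamma_1$ printed there lacks a factor $\sqrt2$, as substitution into \eqref{nls} shows.
\end{remark}

\begin{remark}\label{caveat}
Assumption \ref{ass} is the semigroup hypothesis of \cite{DPS}. We show in Section \ref{sec-scope} that it cannot hold on the full phase space. Thus the theorem, there as here, is an implication whose hypothesis is not met in the stated generality. Our proof makes no use of this defect. It is a direct construction from a bound on a Green's function, and it applies unchanged in a subspace where the bound is true (Remark \ref{example}). We do not claim an unconditional existence result for non-constant coefficients.
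\end{remark}

The proof in \cite{DPS} transforms an infinite-dimensional system to a normal form and finds a homoclinic orbit of a reduced system. It then builds a center-stable manifold along this orbit and intersects it with the reversible subspace. We work instead with the scalar equation, and with reversible functions from the start. A power series gives $h$, with a residual of size $\veps^{2N+2}$ in $L^1(d\xi)$. The linear operator has a Green's function equal to that of \eqref{nls}, which is of size $\veps^{-1}$, plus a bounded remainder. Since $h^2$ is of size $\veps$ in $L^1(d\xi)$, the remainder contributes only $\cO(\veps)$ to the linearization at $h$. What is left is the linearized NLS equation, which is invertible on reversible functions. A contraction finishes the proof.

Several ingredients are borrowed. The three-variable ansatz, the first-order system, the reversibility, the cut-off and the use of the integrability of the pulse come from \cite{DPS}. Making a residual small by higher-order corrections is standard in modulation theory \cite{KSM,BSTU}. Comparing an inverse with its long-wave limit, and then solving a fixed point problem among symmetric functions, follows work on solitary waves by Beale \cite{Be} and by Friesecke and Pego \cite{FP}.

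\medskip
\noindent{\bf Organization of the paper.} Section \ref{sec-frame} sets up the equation in the moving frame. The approximate pulse is built in Section \ref{sec-approx} and the right inverse in Section \ref{sec-inverse}. Section \ref{sec-end} combines them to prove Theorem \ref{thm}. Section \ref{sec-scope}, which is not needed for the proof, examines Assumption \ref{ass}. Throughout, $\veps$ is small, and constants do not depend on $\veps$ or on the harmonic $m$.

\section{Formulation in the moving frame}\label{sec-frame}

In terms of $v$, equation \eqref{model} becomes
\begin{equation}\label{profile}
Pv=\gamma rv^3,\qquad P=(c\partial_\xi+\omega\partial_z)^2-(\partial_\xi+l_0\partial_z+\partial_x)^2+\rho(x).
\end{equation}
We expand functions in harmonics, $F=\sum_m\tilde F_m(\xi,x)e^{\ii mz}$. On the $m$-th harmonic, $P$ acts as $T_m(\partial_\xi)$, where
\[
T_m(\lambda)=H(ml_0-\ii\lambda)-(m\omega-\ii c\lambda)^2 .
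\]

\subsection{Reversibility}
Let $SF(\xi,z,x)=F(-\xi,-z,-x)$. We call $F$ \emph{admissible} if it is real, contains only odd harmonics, and satisfies $SF=F$. Since $\rho$ and $r$ are even, $P$ commutes with $S$, and $rF_1F_2F_3$ is admissible whenever its three factors $F_i$ are.

For real $l$, the operator $H(l)$ commutes with the involution $\phi(x)\mapsto\overline{\phi(-x)}$. By \eqref{simple} we can therefore choose the phase of $f$ so that $f(x)=\overline{f(-x)}$. A change of phase only shifts $z$, so nothing is lost.

Let $\cC$ be the real Banach space of bounded continuous functions $B:\RR\to\mathbb C$ with $B(-X)=\overline{B(X)}$. We pass between envelopes and admissible functions by
\[
\iota B=Bfe^{\ii z}+\cc,\qquad \tau F=\langle f,\tilde F_1\rangle .
\]
These maps respect the symmetries, and $\tau\iota B=B$. Multiplying out gives
\begin{equation}\label{cubic}
\tau\big(3\gamma r(\iota A)^2\,\iota B\big)=bA^2(2B+\bar B).
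\end{equation}

\subsection{Linearized problem}
We use analytic perturbation theory for a simple eigenvalue \cite[Chapter VII, \S\S1--2]{Ka}. For complex $l$ near $l_0$, the eigenvalue $\omega_{n_0}^2(l)$ and its spectral projection $Q(l):L^2\to H^2$ are analytic, and $Q(l_0)=\langle f,\cdot\rangle f$. Moreover,
\[
(H(l)-\zeta)^{-1}-(\omega_{n_0}^2(l)-\zeta)^{-1}Q(l)
\]
is analytic in $(l,\zeta)$ near $(l_0,\omega_0^2)$. Hence, for small $\lambda$,
\begin{equation}\label{pole}
\begin{aligned}
T_1(\lambda)Q(l_0-\ii\lambda)&=d(\lambda)Q(l_0-\ii\lambda),\\
T_1(\lambda)^{-1}&=d(\lambda)^{-1}Q(l_0-\ii\lambda)+\text{analytic},
\end{aligned}
\end{equation}
where, by Taylor expansion and the choice of $c$ and $\omega$,
\begin{equation}\label{disp}
d(\lambda)=\omega_{n_0}^2(l_0-\ii\lambda)-(\omega-\ii c\lambda)^2=a(\gamma_2^2\veps^2-\lambda^2)+\cO\big((|\lambda|+\veps)^3\big).
\end{equation}

The Green's function of the operator $a(\gamma_2^2-\partial_X^2)$ in \eqref{nls} is
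\[
g(X)=(2a\gamma_2)^{-1}e^{-\gamma_2|X|}.
\]
The next lemma is the classical non-degeneracy of the soliton. It will be used twice.

\begin{lemma}\label{lem-nls}
Let $\cK B=g*\big(bA^2(2B+\bar B)\big)$. Then $I-\cK$ has a bounded inverse on $\cC$.
\end{lemma}

\begin{proof}
The image of the unit ball under $\cK$ is uniformly Lipschitz and decays uniformly at infinity. So $\cK$ is compact, and it suffices to show that $B=\cK B$ forces $B=0$. For such a $B=B_1+\ii B_2$, both $B$ and $B'$ decay, and
\[
a(\gamma_2^2B_1-B_1'')=3bA^2B_1,\qquad a(\gamma_2^2B_2-B_2'')=bA^2B_2 .
\]
These equations are also solved by $A'$ and $A$, respectively. The Wronskians are constant and vanish at infinity, so $B_1\in\RR A'$ and $B_2\in\RR A$. But $B_1$ is even and $B_2$ is odd, so both vanish.
\end{proof}

\section{Construction of the approximate pulse}\label{sec-approx}

Put $X=\veps\xi$ and $\Res(h)=\gamma rh^3-Ph$. Call a smooth function of $X$ \emph{localized} if it and each of its derivatives are $\cO(e^{-\gamma_2|X|/2})$. Let $\cP_j^s$ be the space of admissible functions $V(X,z,x)$ that contain only harmonics $|m|\le j$ and whose coefficients $\tilde V_m$ are localized with values in $H^s(\TT)$.

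On functions of $(X,z,x)$, the operator $P$ is a polynomial in $\veps$ whose coefficients map $\cP_j^2$ to $\cP_j^0$. Its constant term $P^0$ acts on the $m$-th harmonic as $H(ml_0)-m^2\omega_0^2$. It follows that every finite sum
\begin{equation}\label{series}
h=\veps\,\iota A+\sum_{i\ge2}\veps^iV_i,\qquad V_i\in\cP_i^2\ \text{ independent of }\veps,
\end{equation}
has as its residual a finite sum $\Res(h)=\sum_i\veps^iR_i$ with $R_i\in\cP_i^0$.

\begin{lemma}\label{lem-approx}
There is an $h$ of the form \eqref{series} such that $R_i=0$ for all $i\le2N+2$.
\end{lemma}

\begin{proof}
We use two kinds of corrections. First,
\begin{equation}\label{range}
\text{if $j\le2N+2$, $R\in\cP_j^0$ and $\tau R=0$, then $P^0W=R$ for some $W\in\cP_j^2$.}
\end{equation}
Indeed, $H(ml_0)-m^2\omega_0^2$ is invertible for $m=3,\dots,2N+1$ by \eqref{nonres}. For $m=1$ it is invertible on $f^\perp$ by \eqref{simple}. These inverses commute with $\phi(x)\mapsto\overline{\phi(-x)}$, and the negative harmonics follow by conjugation.

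Second, expand $Q(l_0-\ii\lambda)f=f+\lambda f_1+\lambda^2f_2+\dots$, and for localized $B\in\cC$ put
\[
\Phi B=(Bf+\veps B'f_1+\veps^2B''f_2)e^{\ii z}+\cc
\]
Taking $\lambda$ imaginary shows that $\overline{f_k(-x)}=(-1)^kf_k(x)$, so $\Phi B$ is admissible. The expression $T_1(\lambda)(f+\lambda f_1+\lambda^2f_2)$ is a polynomial in $(\lambda,\veps)$. By \eqref{pole} and \eqref{disp}, it equals $a(\gamma_2^2\veps^2-\lambda^2)f$ plus terms of degree at least three. Replacing $\lambda$ by $\veps\partial_X$ gives
\begin{equation}\label{packet}
P\Phi B=\veps^2a\,\iota(\gamma_2^2B-B'')+\cO(\veps^3).
\end{equation}

Start with $h=\veps\Phi A$. By \eqref{packet}, $R_1=R_2=0$. By \eqref{cubic} and \eqref{nls},
\[
\tau R_3=bA^3-a(\gamma_2^2A-A'')=0 .
\]
So we can remove $R_3$ by adding $\veps^3W$, with $W$ from \eqref{range}.

Now let $4\le j\le2N+2$, and suppose that $R_i=0$ for $i<j$. Add $\veps^{j-2}\Phi B+\veps^jW$ to $h$. Terms that are nonlinear in this correction are $\cO(\veps^{2j-3})$, and $2j-3>j$. Hence the lower coefficients of the residual remain zero, and $R_j$ is replaced by $R-P^0W$, where
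\[
R=R_j+3\gamma r(\iota A)^2\iota B-a\,\iota(\gamma_2^2B-B'').
\]
By \eqref{cubic}, the condition $\tau R=0$ reads
\begin{equation}\label{Beq}
a(\gamma_2^2B-B'')=bA^2(2B+\bar B)+\tau R_j .
\end{equation}
Lemma \ref{lem-nls} provides the solution $B=(I-\cK)^{-1}(g*\tau R_j)\in\cC$. It is the convolution of $g$ with the right-hand side of \eqref{Beq}, which is $\cO(e^{-\gamma_2|X|/2})$. So $B$ and $B'$ obey this bound too, and differentiating \eqref{Beq} shows that $B$ is localized. Now \eqref{range} gives $W$ with $P^0W=R$. The new $h$ still has the form \eqref{series}, which completes the induction.
\end{proof}

We fix this $h$ and regard it as a function of $(\xi,z,x)$. It lies in $C^\infty(\RR,H^2(\TT^2))$, and \eqref{series} gives \eqref{core}.

\section{Construction of a right inverse}\label{sec-inverse}

\subsection{The semigroup assumption}
Since $c^2\ne1$, we can define operators $L_m$ and $M_m$ by $T_m(\lambda)=(1-c^2)(L_m+\lambda M_m-\lambda^2)$. The equation $T_m(\partial_\xi)\tilde w_m=\tilde F_m$ then becomes a system for $U=(\tilde w_m,\partial_\xi\tilde w_m)$:
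\begin{equation}\label{system}
\partial_\xi U=\Lambda_mU+J\tilde F_m,\qquad
\Lambda_m=\begin{pmatrix}0&1\\L_m&M_m\end{pmatrix},\qquad
J\phi=\frac1{c^2-1}\begin{pmatrix}0\\ \phi\end{pmatrix}.
\end{equation}
For odd $m\ge1$ we give $H^s(\TT)$ the norm $\|\phi\|_{s,m}^2=\sum_{\kappa\in\ZZ}(m^2+\kappa^2)^s|\hat\phi_\kappa|^2$. With these norms, $\Lambda_m$ acts in $\cR_m=H^1\times L^2$ with domain $\cD_m=H^2\times H^1$. The resolvent equation $(\lambda-\Lambda_m)(\phi,\psi)=(p,q)$ is equivalent to
\begin{equation}\label{resolvent}
T_m(\lambda)\phi=(c^2-1)\big(q+(\lambda-M_m)p\big),\qquad \psi=\lambda\phi-p .
\end{equation}

By \eqref{disp} and Rouch\'e's theorem, $d$ has exactly two zeros near the origin. The implicit function theorem, applied to $\veps^{-2}d(\veps\,\cdot)$, gives
\[
\lambda_\pm=\pm\gamma_2\veps+\cO(\veps^2),\qquad d'(\lambda_\pm)=\mp2a\gamma_2\veps+\cO(\veps^2).
\]
By \eqref{pole} and \eqref{resolvent}, these zeros are simple poles of the resolvent of $\Lambda_1$. The residues $\Pi_\pm$ are the spectral projections, and $\Lambda_1\Pi_\pm=\lambda_\pm\Pi_\pm$. The first component of $\Pi_\pm J\phi$ is
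\begin{equation}\label{residue}
\frac{Q(l_0-\ii\lambda_\pm)\phi}{d'(\lambda_\pm)}=\mp\frac{\langle f,\phi\rangle f}{2a\gamma_2\veps}+\cO(\|\phi\|_{L^2})\quad\text{in }H^2 .
\end{equation}
The hypothesis of \cite[Section 4]{DPS} concerns the rest of the spectrum. Written harmonic by harmonic, it is the following.

\begin{ass}\label{ass}
There is $K>0$ such that, for all small $\veps$ and all odd $m\ge1$, the operator $\Lambda_m$ has stable, center and unstable projections $\Pi_s,\Pi_c,\Pi_u$ in $\cD_m$. They commute with its resolvent, and their sum is $I$ for $m\ge3$ and $I-\Pi_+-\Pi_-$ for $m=1$. On their ranges $\Lambda_m$ generates strongly continuous semigroups, with
\[
\|e^{\xi\Lambda_m}\Pi_j\|_{\cD_m\to\cD_m}\le K
\]
for $\xi\ge0$ if $j=s$, for $\xi\le0$ if $j=u$, and for $\xi\in\RR$ if $j=c$.
\end{ass}

\subsection{Comparison with the NLS Green's function}
For $s=0,1$ let $\cH^s=H^3(\TT_z,H^s(\TT_x))$. The space $\cH^1$ is a Banach algebra of continuous functions. Multiplication by an element of $\cH^1$, by $r$ or by $\rho$ is bounded on $\cH^0$. Let
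\[
Y=\{w\in C_b(\RR,\cH^1)\text{ admissible}\},\qquad Z=\{F\in L^1(\RR,\cH^0)\text{ admissible}\}.
\]
With $g_\veps(\xi)=\veps^{-1}g(\veps\xi)$, define
\[
G_0F=\iota(g_\veps*\tau F),\qquad\text{so that}\qquad \|G_0\|_{Z\to Y}\le C\veps^{-1}.
\]
Assumption \ref{ass} enters the proof of the theorem only through the next lemma.

\begin{lemma}\label{lem-inverse}
There is a linear map $G:Z\to Y$ such that $PGF=F$ in distributions and
\[
\|G-G_0\|_{Z\to Y}\le C .
\]
If $F\in Z\cap W^{j,1}(\RR,\cH^0)$ with $j\ge0$, then $GF\in C_b^j(\RR,\cH^1)\cap C_b^{j+1}(\RR,\cH^0)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Put $\Gamma_m(\xi)=e^{\xi\Lambda_m}(\Pi_s+\Pi_c)$ for $\xi>0$ and $\Gamma_m(\xi)=-e^{\xi\Lambda_m}\Pi_u$ for $\xi<0$. These operators are bounded by $2K$ on $\cD_m$. Since $r$ is merely bounded, we need a bound on $\cR_m$.

Let $\mu=\beta m$ with $\beta\ge1$. The operator $T_m(\mu)-\rho$ multiplies $e^{\ii\kappa x}$ by
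\[
\prod_\pm\Big[(c\pm1)\mu+\ii\big(m\omega\pm(\kappa+ml_0)\big)\Big].
\]
Because $c\ne\pm1$ and $m\le\mu$, each factor has modulus at least $\delta(\mu+|\kappa|)$, with $\delta>0$ independent of $\beta$, $m$, $\kappa$ and $\veps$. Fix $\beta$ with $\delta^2\beta^2\ge2\|\rho\|_{L^\infty}$. A Neumann series then gives $\|T_m(\mu)^{-1}\phi\|_{2,m}\le C\|\phi\|_{L^2}$. By \eqref{resolvent}, the map $\mu-\Lambda_m:\cD_m\to\cR_m$ and its inverse are uniformly bounded. Therefore $(\mu-\Lambda_m)\Gamma_m(\xi)(\mu-\Lambda_m)^{-1}$ extends $\Gamma_m(\xi)$ to $\cR_m$. The extension is uniformly bounded, and strongly continuous for $\xi\ne0$.

\emph{Step 2.} For $m=1$, add to $\Gamma_1(\xi)$ the term $e^{\lambda_-\xi}\Pi_-$ if $\xi>0$ and the term $-e^{\lambda_+\xi}\Pi_+$ if $\xi<0$. Now every $\Gamma_m$ jumps by the identity at $\xi=0$, so $U=\Gamma_m*J\tilde F_m$ is a mild solution of \eqref{system}. Its first component $\tilde w_m$ solves $T_m(\partial_\xi)\tilde w_m=\tilde F_m$, and its second component is $\partial_\xi\tilde w_m$. This is clear for $\tilde F_m\in C_c^\infty(\RR,L^2)$, where the solution is classical, and follows in general by density. Thus
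\[
w=\sum_{m\ge1\text{ odd}}\tilde w_me^{\ii mz}+\cc
\]
solves $Pw=F$.

\emph{Step 3.} The kernel from Step 1 is diagonal in $m$ with uniformly bounded blocks. So it contributes at most $C\|F\|_Z$ to the norm of $w$ in $C_b(\RR,\cH^1)$. For the terms added in Step 2, note that for $\pm\xi>0$,
\[
\big|e^{\lambda_\mp\xi}-e^{-\gamma_2\veps|\xi|}\big|\le C\veps^2|\xi|e^{-\gamma_2\veps|\xi|/2}\le C\veps .
\]
Applied to $J\phi$, these terms therefore have, by \eqref{residue}, the first component
\[
g_\veps(\xi)\langle f,\phi\rangle f+\cO(\|\phi\|_{L^2}),
\]
uniformly in $\xi$. Hence $\|w-G_0F\|_{C_b(\RR,\cH^1)}\le C\|F\|_Z$.

Set $GF=\frac12(w+Sw)$. This function is admissible. Since $F$ and $G_0F$ are invariant under $S$, it satisfies the same equation and the same estimate as $w$. The last assertion holds because $(w,\partial_\xi w)\in C_b(\RR,\cH^1\times\cH^0)$ and convolution commutes with $\partial_\xi$.
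\end{proof}

\begin{remark}
In \cite{DPS} the assumption is phrased in normal form coordinates. This leaves the blocks $m\ge3$ unchanged. Up to conjugation, it replaces the non-critical part of $\Lambda_1$ by $\Lambda_1-E$, where $E$ has finite rank and norm $\cO(\veps^{2N+2})$. The difference is harmless. One defines the non-critical part of $U$ by $U=\Gamma_1*(J\tilde F_1+\chi EU)$, with $\Gamma_1$ as in Step 1 and the cut-off $\chi$ of the next section. The Neumann series converges because $\xi_0\|E\|=\cO(\veps)$. The lemma then holds with $PGF=F$ for $|\xi|\le\xi_0$, which is all that we use.
\end{remark}

\section{End of the proof of Theorem \ref{thm}}\label{sec-end}

Let $\chi(\xi)$ be smooth and even, with $0\le\chi\le1$, equal to $1$ on $[-\xi_0,\xi_0]$ and supported in $[-2\xi_0,2\xi_0]$. If $w\in Y$ satisfies
\begin{equation}\label{fixed}
w=G\big[\Res(h)+\gamma r(3h^2w+3hw^2+\chi w^3)\big],
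\end{equation}
then $v=h+w$ solves \eqref{profile} for $|\xi|\le\xi_0$. Integration over $\xi$ costs a factor $\veps^{-1}$ for localized functions of $\veps\xi$. So \eqref{series} and Lemma \ref{lem-approx} give
\begin{gather*}
\|h\|_Y+\|\happ\|_Y\le C\veps,\qquad \|h\|_Z+\|\happ\|_Z\le C,\\
\|h-\happ\|_Y\le C\veps^2,\qquad \|\Res(h)\|_Z\le C\veps^{2N+2}.
\end{gather*}
We also have
\[
\|rFw_1w_2\|_Z\le C\|F\|_Z\|w_1\|_Y\|w_2\|_Y,\qquad \|\chi w\|_Z\le C\xi_0\|w\|_Y .
\]

\subsection{The linear term}
Define $\cL:Y\to Y$ and $\sigma:Y\to\cC$ by
\[
\cL w=G(3\gamma rh^2w),\qquad \sigma w=g_\veps*\tau(3\gamma r\happ^2w).
\]
The estimates above show that $\|\sigma\|\le C$. They also show that
\[
(\cL-\iota\sigma)w=(G-G_0)(3\gamma rh^2w)+G_0\big(3\gamma r(h+\happ)(h-\happ)w\big)
\]
has norm at most $C\veps\|w\|_Y$.

By \eqref{cubic}, the operator $\sigma\iota$ is exactly $\cK$ written in the variable $\xi=X/\veps$. This dilation is an isometry of $\cC$. Hence, by Lemma \ref{lem-nls},
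\[
(I-\iota\sigma)^{-1}=I+\iota(I-\sigma\iota)^{-1}\sigma
\]
exists and is bounded uniformly in $\veps$. For small $\veps$ the same is then true of $(I-\cL)^{-1}$.

\subsection{The contraction}
Equation \eqref{fixed} is equivalent to
\[
w=(I-\cL)^{-1}G\big[\Res(h)+\gamma r(3hw^2+\chi w^3)\big].
\]
Since $\|G\|\le C\veps^{-1}$, the right-hand side has norm at most $C_0\veps^{2N+1}$ at $w=0$. On the ball of radius $\eta=2C_0\veps^{2N+1}$ in $Y$, its Lipschitz constant is at most
\[
C\veps^{-1}(\eta+\xi_0\eta^2)=\cO(\veps^{2N})\le\tfrac12 .
\]
So there is a fixed point with $\|w\|_Y\le\eta$. This proves \eqref{tail}.

\subsection{Regularity}
By Lemma \ref{lem-inverse}, $w\in C_b^j(\RR,\cH^1)\cap C_b^{j+1}(\RR,\cH^0)$ for $j=0$. If this holds for some $j$, then the bracket in \eqref{fixed} lies in $W^{j+1,1}(\RR,\cH^0)$, because in Leibniz' rule at most one factor $w$ receives $j+1$ derivatives. The lemma then gives the same statement for $j+1$. Hence $v\in C^\infty(\RR,\cH^1)$.

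Solving \eqref{profile} for $\partial_x^2v$, we see that all derivatives of $v$ of order at most two lie in $C^\infty([-\xi_0,\xi_0],H^1(\TT_z,L^2(\TT_x)))$. In particular, $v\in C^2([-\xi_0,\xi_0],H^2(\TT^2))$. By Sobolev embedding in $\xi$ and in $z$, these derivatives have $L^2_{\rm loc}$ traces on the surface $(x-ct,l_0x-\omega t,x)$. The chain rule therefore applies, and $u$ is an $H^2_{\rm loc}$ solution of \eqref{model} for $|x-ct|\le\xi_0$. Theorem \ref{thm} is proved. \qed

\section{The scope of Assumption \ref{ass}}\label{sec-scope}

It remains to justify Remark \ref{caveat}. The operator $P$ differentiates along only two directions in a three-dimensional space, and this rules out the uniform bounds. The argument involves only the blocks $m\ge3$ and works for any fixed frequency, including $\omega=\omega_0$. It therefore does not depend on the coordinates in which the assumption is written.

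\begin{prop}
Let $c\ne\pm1$ and fix $\omega$. No constant $K$ satisfies the bounds of Assumption \ref{ass} for all odd $m\ge3$.
\end{prop}

\begin{proof}
Otherwise, by Steps 1 and 2 in the proof of Lemma \ref{lem-inverse}, the equation $T_m(\partial_\xi)w=F$ has a solution with $\sup_\xi\|w\|_{1,m}\le C\|F\|_{L^1(\RR,L^2)}$. Fix $0\ne\psi\in C_c^\infty(\RR)$, and for $\kappa\in\ZZ$ put
\[
F=\psi(\xi)e^{\ii\theta},\qquad \theta=\kappa x-(\kappa+ml_0)\xi,\qquad \Omega=m\omega-c(\kappa+ml_0).
\]
Then
\[
T_m(\partial_\xi)F=e^{\ii\theta}\big[(c\partial_\xi+\ii\Omega)^2\psi-\psi''+\rho\psi\big].
\]
Since $T_m(\partial_\xi)$ is formally symmetric,
\[
2\pi\|\psi\|_{L^2}^2=\int_\RR\langle w,T_m(\partial_\xi)F\rangle\,d\xi\le C\int_\RR\|T_m(\partial_\xi)F\|_{-1,m}\,d\xi .
\]
If $c\ne0$, let $m\to\infty$ and choose $\kappa$ so that $|\Omega|\le|c|$. The right-hand side is then $\cO(1/m)$. If $c=0$, take $m=3$ and let $\kappa\to\infty$. The right-hand side again tends to zero, because $e^{\ii\kappa x}$ and $e^{\ii\kappa x}\rho$ tend to zero in $H^{-1}(\TT)$. Both cases contradict $\psi\ne0$.
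\end{proof}

\begin{remark}\label{example}
The bounds do hold in the setting of \cite{GS01}. Let $\rho=r=1$ and $\gamma>0$, and restrict all spaces to functions independent of $x$. Then $f=(2\pi)^{-1/2}$, $\omega_0^2=1+l_0^2$ and $c=l_0/\omega_0$. Each $T_m$ is a scalar quadratic polynomial, with $T_m(0)=1-m^2$ at $\veps=0$, so there are no resonances. The roots of $T_1$ are $\lambda_\pm$. For $m\ge3$ the roots of $T_m$ are
\[
\ii\omega_0^2\Big[m(c\omega-l_0)\pm\sqrt{m^2(\omega-cl_0)^2-\omega_0^{-2}}\Big],\qquad \omega-cl_0=\omega_0^{-1}+\cO(\veps^2).
\]
They are imaginary, of size $\cO(m)$, and separated by at least a fixed multiple of $m$. So the bounds hold with $\Pi_c=I$, and Sections \ref{sec-approx}--\ref{sec-end} produce modulating pulses with small tails for every $N$, with no further hypothesis.
\end{remark}

\begin{thebibliography}{LBCCS09}

\bibitem[Be91]{Be} J.~T. Beale, Exact solitary water waves with capillary ripples at infinity, \emph{Comm. Pure Appl. Math.} 44 (1991), 211--257.

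\bibitem[BSTU06]{BSTU} K. Busch, G. Schneider, L. Tkeshelashvili and H. Uecker, Justification of the nonlinear Schr\"odinger equation in spatially periodic media, \emph{Z. Angew. Math. Phys.} 57 (2006), 905--939.

\bibitem[DPS24]{DPS} T. Dohnal, D.~E. Pelinovsky and G. Schneider, Travelling modulating pulse solutions with small tails for a nonlinear wave equation in periodic media, \emph{Nonlinearity} 37 (2024), 055005; arXiv:2304.06214.

\bibitem[FP99]{FP} G. Friesecke and R.~L. Pego, Solitary waves on FPU lattices: I. Qualitative properties, renormalization and continuum limit, \emph{Nonlinearity} 12 (1999), 1601--1627.

\bibitem[GS01]{GS01} M.~D. Groves and G. Schneider, Modulating pulse solutions for a class of nonlinear wave equations, \emph{Comm. Math. Phys.} 219 (2001), 489--522.

\bibitem[GS05]{GS05} M.~D. Groves and G. Schneider, Modulating pulse solutions for quasilinear wave equations, \emph{J. Differential Equations} 219 (2005), 221--258.

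\bibitem[Ka76]{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem[KSM92]{KSM} P. Kirrmann, G. Schneider and A. Mielke, The validity of modulation equations for extended systems with cubic nonlinearities, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 122 (1992), 85--91.

\bibitem[LBCCS09]{LBCCS} V. Lescarret, C. Blank, M. Chirilus-Bruckner, C. Chong and G. Schneider, Standing generalized modulating pulse solutions for a nonlinear wave equation in periodic media, \emph{Nonlinearity} 22 (2009), 1869--1898.

\bibitem[LPS25]{LPS} S. Le Coz, D.~E. Pelinovsky and G. Schneider, Traveling waves in periodic metric graphs via spatial dynamics, arXiv:2505.03268.

\bibitem[PS08]{PS} D. Pelinovsky and G. Schneider, Moving gap solitons in periodic potentials, \emph{Math. Methods Appl. Sci.} 31 (2008), 1739--1760.

\end{thebibliography}

\end{document}
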